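\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\md}{md}

\begin{document}

\title[Gradient flows and almost splitting in Lorentzian spaces]
{Gradient flows and almost splitting in Lorentzian spaces with curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct gradient flows of steep semiconvex functions on Lorentzian spaces whose timelike curvature is bounded below or above, assuming neither smoothness nor local compactness, and we prove a product formula for such flows. We also extend the almost-splitting theorem from smooth spacetimes to synthetic ones, with an explicit error of optimal order in the length of the segment.
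\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Gradient flows have recently become a tool in Lorentzian geometry, through work of Braun, Gigli, McCann, Vincini and Zanardini \cite{BGMVZ} (see also \cite{BGMV}) and of Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini \cite{GGM}. For \emph{smooth} globally hyperbolic spacetimes the following two results are available.
\begin{enumerate}
\item Suitable functions that increase towards the future and are semiconvex along timelike geodesics have a unique gradient flow, characterised by an evolution variational inequality (\cite{BGMVZ}; see \cite[Theorem 2.18]{GGM}).
\item If the timelike sectional curvature is almost non-negative, then causal diamonds along a long maximizing segment are close to diamonds in a product \cite[Theorem 1.2]{GGM}. The proof uses (1), and the theorem is stated with an unspecified error term.
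\end{enumerate}

Timelike curvature bounds make sense in the much larger class of Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}. On their counterparts in positive signature, gradient flows were constructed by Perelman and Petrunin \cite{PP}, Mayer \cite{May} and Lytchak \cite{Lyt}, and they are among the basic tools of the subject \cite{AKP}. This raises the question whether (1) and (2) hold under synthetic curvature bounds; to our knowledge neither was known. The metric constructions do not carry over directly. There is no distance in which approximate solutions could be shown to be Cauchy, and both convexity and curvature give information only in timelike directions.

In this paper we answer both questions affirmatively (Theorems \ref{thm:flow} and \ref{thm:split}). The flow is obtained by showing that any two approximate solutions are \emph{causally ordered} after a small shift of the time parameter. The same argument yields a product formula (Theorem \ref{thm:trotter}).

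\medskip

We now describe the setting. Let $X$ be a Hausdorff space with a partial order $\le$ and a \emph{time separation} $\tau:X\times X\to[0,\infty)$, such that $\tau(x,y)=0$ unless $x\le y$, and
\[
 \tau(x,z)\ge\tau(x,y)+\tau(y,z)\qquad\text{for } x\le y\le z .
\]
We write $x\ll y$ if $\tau(x,y)>0$. We put $|xy|:=\max\{\tau(x,y),\tau(y,x)\}$, and we call $x$ and $y$ \emph{related} if $|xy|>0$. A \emph{diamond} is a set $I(p,q):=\{x:p\ll x\ll q\}$, and $J(p,q):=\{x:p\le x\le q\}$. A \emph{geodesic} is a continuous curve $\gamma$ with $\tau(\gamma_s,\gamma_t)=t-s$ for $s\le t$. The first two assumptions are as follows.

\begin{itemize}
\item[$(A_1)$] The function $\tau$ is continuous, and any two points $x\ll y$ are joined by a geodesic.
\item[$(A_2)$] The relation $\le$ is closed, the diamonds form a basis of the topology, and every non-decreasing sequence with an upper bound converges.
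\end{itemize}
The last property is the \emph{forward completeness} of \cite{Octet}.

For $k\in\R$ let $\sn=\sn_k$ solve $\sn''+k\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\md(r):=\int_0^r\sn$. Let $U$ be an open set, with $\tau<\pi/\sqrt k$ on $U\times U$ if $k>0$. We say that $U$ has \emph{timelike curvature $\ge k$} if
\begin{equation}\label{eq:stewart}
 \md|pv|\le\frac{\sn|vb|}{\sn|ab|}\md|pa|
   +\frac{\sn|av|}{\sn|ab|}\big(\md|pb|-\md|ab|\big)+\md|av|
\end{equation}
whenever $v$ lies on a geodesic in $U$ with endpoints $a\neq b$ (in either order) and $p\in U$ is related to each of $a,v,b$. It has \emph{timelike curvature $\le k$} if the reverse inequality holds. We refer to these as the comparison inequalities for $(p;a,v,b)$.

By the law of cosines, the right-hand side of \eqref{eq:stewart} equals $\md|\bar p\bar v|$ if the comparison points $\bar p,\bar v$ in the model plane are related, and it is non-positive otherwise. Hence both conditions follow from triangle comparison in the sense of \cite{KS,BKR}. The sign of $k$ is that of \cite{GGM}, so the model plane is de Sitter space for $k<0$.

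\begin{itemize}
\item[$(A_3)$] Every point has a neighbourhood of timelike curvature $\ge k$, or of timelike curvature $\le k$, for some $k\in\R$.
\end{itemize}

Let $\lambda\in\R$. A continuous non-decreasing function $f:X\to\R$ will be called \emph{$\lambda$-admissible} if
\begin{itemize}
\item $s\mapsto f(\gamma_s)-\frac\lambda2s^2$ is convex for every geodesic $\gamma$;
\item every point has a neighbourhood on which $f$ is \emph{$c$-steep} for some $c>0$, that is, $f(y)-f(x)\ge c\,\tau(x,y)$ for $x\le y$.
\end{itemize}
Its \emph{slope} is
\begin{equation}\label{eq:slope}
 |\partial f|(x):=\inf_{y\gg x}\Big(\frac{f(y)-f(x)}{\tau(x,y)}-\frac\lambda2\tau(x,y)\Big).
\end{equation}
By convexity, this is the infimum of the initial derivatives of $f$ along the geodesics starting at $x$. It is finite, and it is at least $c$ if $f$ is $c$-steep near $x$.

A \emph{gradient curve} of $f$ is a continuous non-decreasing map $u:[0,T)\to X$, $T>0$, such that
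\begin{equation}\label{eq:EVI}
 D_+\tfrac12|u(t)z|^2\ge f(u(t))-f(z)+\tfrac\lambda2|u(t)z|^2
\end{equation}
for every $t\in[0,T)$ and every $z$ related to $u(t)$. Here $D_+$ is the lower right Dini derivative. We say that $f$ \emph{generates a flow} if a gradient curve starts at every point. Our main result reads as follows.

\begin{theorem}\label{thm:flow}
Assume $(A_1)$, $(A_2)$, $(A_3)$, and let $f$ be $\lambda$-admissible. Then $f$ generates a flow, with the following properties.
\begin{enumerate}[\rm(i)]
\item Each $x\in X$ is the initial point of a unique maximal gradient curve $(\Phi_tx)_{0\le t<T_x}$. If $T_x<\infty$, this curve has no upper bound in $X$.
\item If $x\le y$, then $T_x\ge T_y$, and for $t<T_y$ we have
\[
 \Phi_tx\le\Phi_ty,\qquad \tau(\Phi_tx,\Phi_ty)\ge e^{\lambda t}\tau(x,y).
\]
\item The set $\{(t,x):t<T_x\}$ is open in $[0,\infty)\times X$, and $\Phi$ is continuous on it.
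\item For every $x\in X$,
\[
 \lim_{t\downarrow0}\frac{\tau(x,\Phi_tx)}{t}=|\partial f|(x),\qquad
 \lim_{t\downarrow0}\frac{f(\Phi_tx)-f(x)}{t}=|\partial f|^2(x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Assumptions $(A_1)$ and $(A_2)$ hold in every regular globally hyperbolic Lorentzian length space (see \cite[Section 3]{KS} and \cite{ACS}), and they pass to open causally convex subsets. They also hold in the \emph{product} $\R\times Y$ over any complete geodesic space $(Y,d)$, locally compact or not. Here $(s,y)\le(t,y')$ means that $t-s\ge d(y,y')$, and in that case $\tau^2=(t-s)^2-d^2(y,y')$. The product satisfies $(A_3)$ if $Y$ is non-negatively curved or $\mathrm{CAT}(0)$. A basic admissible function is $\md\tau(p,\cdot)$ on $\{x:p\ll x\}$, when $X$ has timelike curvature $\ge k$ for some $k\le0$.
\end{remark}

\begin{remark}
The notion of solution, and expansion estimates such as (ii) on smooth spacetimes, come from \cite{BGMVZ,GGM}. We know \cite{BGMVZ} only through \cite{GGM}. The existence theorem quoted there uses minimizing movements and requires smoothness and global hyperbolicity. It needs no curvature bound, so it is not a special case of Theorem \ref{thm:flow}.
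\end{remark}

The product formula does not involve $(A_3)$.

\begin{theorem}\label{thm:trotter}
Assume $(A_1)$ and $(A_2)$. For $i=1,2$ let $f^i$ be $\lambda_i$-admissible and generate a flow $\Phi^i$. Then $f^1+f^2$ generates a flow $\Phi$, and all three flows satisfy {\rm(i)--(iv)}. For $x\in X$ and $T<T_x$ there exist $C,h_0>0$ such that for $0<h\le h_0$ and $nh\le T$ the point $(\Phi^2_h\Phi^1_h)^nx$ is defined and
\[
 \Phi_{(nh-C\sqrt h)^+}\,x\ \le\ (\Phi^2_h\Phi^1_h)^nx\ \le\ \Phi_{nh+C\sqrt h}\,x .
\]
In particular $(\Phi^2_{t/n}\Phi^1_{t/n})^nx\to\Phi_tx$ for every $t<T_x$.
\end{theorem}

\begin{remark}
The comparison of two discrete solutions through their variational inequalities is adapted from \cite[Chapter 4]{AGS}. Cl\'ement and Maas \cite{CM} applied it to splitting schemes in metric spaces by adding the inequalities for the two substeps, as we do. They assume a bound on the increase of one functional along the steps of the other. Here the corresponding term has a favourable sign, because both flows move to the future.
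\end{remark}

For the last result, recall that the \emph{distortion} of a correspondence $\sim$ between two sets with time separations $\tau,\tau'$ is the supremum of $|\tau(x,y)-\tau'(x',y')|$ over $x\sim x'$ and $y\sim y'$. The Lorentzian Gromov--Hausdorff distance $d_{LGH}$ of Minguzzi and Suhr \cite{MS} is the infimum of the distortions of all correspondences.

\begin{theorem}\label{thm:split}
There is a universal constant $C$ with the following property. Let $X$ satisfy $(A_1)$ and have timelike curvature $\ge-\delta$, where $\delta\ge0$. Let $\Up:[-L,L]\to X$ be a geodesic and let $0<R\le L$. Then there is a pointed metric space $(Y,d,o)$ such that
\[
 d_{LGH}\Big(J(\Up_{-R},\Up_R),\,J^{\R\times Y}\big((-R,o),(R,o)\big)\Big)
 \le CR\Big(\frac RL+R\sqrt\delta\Big)^{1/2}.
\]
Conversely, whenever $L/R$ is large enough, there is such a geodesic in a flat two-dimensional cylinder for which the left-hand side is at least $\frac15R(R/L)^{1/2}$, for every choice of $(Y,d,o)$.
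\end{theorem}

By the Lorentzian Toponogov theorem \cite{Har,BHNR,BKOR}, triangle comparison holds globally in a smooth globally hyperbolic spacetime with timelike sectional curvature at least $-\delta$. Thus Theorem \ref{thm:split} contains (2), and for $\delta=0$ it determines the optimal error also in the smooth case.

Theorems \ref{thm:flow} and \ref{thm:trotter} are proved in Section \ref{sec:flow}, and Theorem \ref{thm:split} in Section \ref{sec:split}. The two sections can be read independently.

\section{Proof of Theorem \ref{thm:flow} and of Theorem \ref{thm:trotter}}\label{sec:flow}

In this section $(A_1)$ and $(A_2)$ are in force, and $f$ is $\lambda$-admissible. Assumption $(A_3)$ enters only in Proposition \ref{prop:step}.

We record some elementary facts. Every point is the limit of points in its chronological past, and of points in its chronological future, since it can be approached along geodesics from either side. A diamond contains $J(x,y)$ whenever it contains $x$ and $y$, and $f$ and $\tau$ are bounded on it. A non-decreasing map on $[0,T)$ with an upper bound has a limit at $T$, because two sequences increasing to $T$ can be merged into one. We shall also use that a continuous real function with $D_+\ge0$ everywhere is non-decreasing.

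Let $U$ be a diamond or the whole space, and let $k,\mu\in\R$ with $|k|\tau^2\le1$ on $U\times U$. We put
\[
 g(x,y):=\md_k\tau(x,y),\qquad E(h):=\int_0^he^{\mu r}\,dr .
\]
Let $h,\eps\ge0$. A pair $x\le y$ in $U$ is an \emph{$(h,\eps)$-step} for the data $(U,f,k,\mu)$ if for all $z\in U$,
\begin{align}
 g(y,z)&\ge e^{\mu h}g(x,z)+E(h)\big(f(x)-f(z)\big)-\eps&&\text{if } x\ll z,\label{eq:F}\\
 g(z,y)&\ge e^{\mu h}g(z,x)+E(h)\big(f(x)-f(z)\big)-\eps&&\text{if } z\ll x.\label{eq:P}
\end{align}

\begin{lemma}[Composition of steps]\label{lem:compose}
Let $\mu\le0$. If $(x,y)$ is an $(h,\eps)$-step and $(y,y')$ is an $(h',\eps')$-step, then $(x,y')$ is an $(h+h',\eps+\eps')$-step.
\end{lemma}

\begin{proof}
For $z\gg x$ we have
\begin{equation}\label{eq:second}
 g(y',z)\ge e^{\mu h'}g(y,z)+E(h')\big(f(x)-f(z)\big)-\eps' .
\end{equation}
Indeed, if $y\ll z$ this follows from $f(x)\le f(y)$, and otherwise the right-hand side is non-positive. Of the pair $(x,y)$ we have used only that $x\le y$. Now insert \eqref{eq:F} and use $e^{\mu h'}E(h)+E(h')=E(h+h')$. The case $z\ll x$ is the same, since then $z\ll y$.
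\end{proof}

\begin{lemma}\label{lem:exact}
Let $u$ be a gradient curve and let $s<t$.
\begin{enumerate}
\item The pair $(u(s),u(t))$ is a $(t-s,0)$-step for $(X,f,0,\mu)$, for every $\mu\le\lambda$.
\item If $u([s,t])$ lies in a diamond $U$ on which $f$ is $c$-steep and $|\lambda|\tau\le c$, then $\tau(u(s),u(t))\ge\frac c2(t-s)$.
\end{enumerate}
In particular $u(s)\ll u(t)$ in all cases.
\end{lemma}

\begin{proof}
(1) Here $g=\frac12\tau^2$. Let $z\gg u(s)$. As long as $u(r)\ll z$, $r\ge s$, inequality \eqref{eq:EVI} gives
\[
 D_+g(u(r),z)\ge\mu g(u(r),z)+f(u(s))-f(z).
\]
Integration yields \eqref{eq:F} up to the first time at which $g(u(r),z)=0$. After that time the right-hand side of \eqref{eq:F} stays non-positive, since its product with $e^{-\mu h}$ is non-increasing in $h$. The same integration gives \eqref{eq:P}.

(2) For $z\ll u(s)$ in $U$, \eqref{eq:EVI} gives $D_+\tau(z,u(r))\ge c/2$ on $[s,t]$. Integrate and let $z\to u(s)$.
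\end{proof}

The next estimate takes the place of the Cauchy estimate of the metric theory.

\begin{lemma}[Comparison]\label{lem:compare}
Let $(x_i)_{i=0}^n$ and $(y_i)_{i=0}^n$ be sequences whose consecutive terms form $(h,\eps)$-steps. Suppose that $nh\le T$ and that the oscillation of $f$ over all these points is at most $B$. Then
\[
 g(x_n,y_n)\ge e^{2\mu nh}g(x_0,y_0)-C(h+n\eps),
\]
where $C$ depends only on $\mu,T,B$.
\end{lemma}

\begin{proof}
Suppose that $x_i\ll y_i$. We apply \eqref{eq:F} to $(x_i,x_{i+1})$ with $z=y_{i+1}$, and then \eqref{eq:P} to $(y_i,y_{i+1})$ with $z=x_i$. This gives
\begin{align*}
 g(x_{i+1},y_{i+1})\ge{}& e^{2\mu h}g(x_i,y_i)-E(h)\big(f(y_{i+1})-f(y_i)\big)\\
 &+(e^{\mu h}-1)E(h)\big(f(y_i)-f(x_i)\big)-(1+e^{\mu h})\eps .
\end{align*}
Hence $G_i:=e^{-2\mu ih}g(x_i,y_i)$ satisfies
\[
 G_{i+1}\ge G_i-C\Big(h\big(f(y_{i+1})-f(y_i)\big)+h^2+\eps\Big).
\]
If $x_i\not\ll y_i$, then $G_i=0$ and the last inequality is trivial. It remains to sum over $i$.
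\end{proof}

\begin{proposition}\label{prop:properties}
If $f$ generates a flow, then assertions {\rm(i)--(iv)} of Theorem \ref{thm:flow} hold.
\end{proposition}

\begin{proof}
(i), (ii). Let $u,v$ be gradient curves on a common interval. Lemmas \ref{lem:exact} and \ref{lem:compare}, with $\mu=\lambda$, $\eps=0$ and $h=t/n\to0$, show that
\[
 \tau(u(t),v(t))\ge e^{\lambda t}\tau(u(0),v(0)).
\]
If $u(0)\le v(0)$, then $u(0)\ll v(\delta)$ for small $\delta>0$. Hence $u(t)\ll v(t+\delta)$, and $u(t)\le v(t)$ in the limit. By antisymmetry, gradient curves are unique. They can be concatenated, so we obtain maximal curves and the semigroup law.

A gradient curve on a bounded interval $[0,T)$ with an upper bound has a limit at $T$, and can be continued from there. This proves (i). If $x\le y$ and $T_x<T_y$, then $\Phi_{T_x}y$ would be an upper bound for the curve starting at $x$. This completes the proof of (ii).

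(iii). Let $t<T_x$ and $p\ll\Phi_tx\ll q$. Take $\delta>0$ so small that $t+2\delta<T_x$ and $\Phi_{t+2\delta}x\ll q$. If $x'\ll\Phi_\delta x$ and $t'<t+\delta$, then (ii) shows that $t'<T_{x'}$ and $\Phi_{t'}x'\ll q$. For $t=0$ it remains to note that $p\ll x'$ implies $p\ll\Phi_{t'}x'$.

For $t>0$ we also require that $2\delta<t$, that $p\ll\Phi_{t-2\delta}x$, and that $x$ and $\Phi_\delta x$ lie in a diamond $U$ as in Lemma \ref{lem:exact}(2). Let $z_j\ll x$ increase to $x$ in $U$. The sequence $\Phi_\delta z_j\le\Phi_\delta x$ is non-decreasing, and its limit $y$ satisfies
\[
 \tau(x,y)=\lim_j\tau(z_j,\Phi_\delta z_j)\ge c\delta/2 .
\]
Therefore $x\ll\Phi_\delta z_j$ for some $j$. For $x'\in I(z_j,\Phi_\delta x)$ and $|t'-t|<\delta$ we obtain $\Phi_{t'}x'\ge\Phi_{t'-\delta}x\gg p$.

(iv). Put $S:=|\partial f|(x)$, $r(t):=\tau(x,\Phi_tx)$ and $\varphi(t):=f(\Phi_tx)-f(x)$. By \eqref{eq:slope},
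\begin{equation}\label{eq:phi-r}
 \varphi\ge Sr+\tfrac\lambda2r^2 .
\end{equation}
Thus \eqref{eq:EVI} with $z=x$ gives $D_+r\ge S+\lambda r$ for $t>0$. It follows that $r(t)\ge St-o(t)$ and $\varphi(t)\ge S^2t-o(t)$.

Let $S'>S$ and $A>S'+(S'^2-S^2)^{1/2}$. Choose a geodesic $\sigma$ with $\sigma_0=x$ and $f(\sigma_s)-f(x)\le S's$ for small $s$, and put $z:=\sigma_{At}$. As long as $t'\le t$ and $\Phi_{t'}x\ll z$, integration of \eqref{eq:EVI} gives
\begin{align*}
 \tau^2(\Phi_{t'}x,z)&\ge A^2t^2-2AS'tt'+S^2t'^2-o(t^2)\\
 &\ge(A^2-2AS'+S^2)t^2-o(t^2).
\end{align*}
The last expression is positive for small $t$. By continuity $\Phi_tx\ll z$, so that $\varphi(t)\le AS't$. Letting $S'$ and $A$ tend to $S$, we find $\varphi(t)=S^2t+o(t)$. Then \eqref{eq:phi-r} gives $r(t)=St+o(t)$.
\end{proof}

We now show that short steps with a small relative error suffice to produce a flow.

\begin{proposition}[Generation]\label{prop:generation}
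Let $U$ be a diamond, $\mu\le0$ and $\nu>0$. Suppose that for every $x\in U$ and $\eta>0$ there exist $h\in(0,\eta)$ and $y\in U$ such that $(x,y)$ is an $(h,\eta h)$-step for $(U,f,k,\mu)$ and $\tau(x,y)\ge\nu h$. Then a gradient curve of $f$ starts at every point of $U$.
\end{proposition}

\begin{proof}
Fix $x_0\ll q_0$ in $U$. Let $B$ be the oscillation of $f$ on $U$, and choose $T>0$ with $e^{\mu T}g(x_0,q_0)>T(B+1)$.

\emph{Approximate solutions.} Let $\eta\in(0,1]$. On $U\times[0,T]$ write $(y,t)\preceq(y',t')$ if $t\le t'$, the pair $(y,y')$ is a $(t'-t,\eta(t'-t))$-step, and $\tau(y,y')\ge\nu(t'-t)$. This relation is reflexive, transitive by Lemma \ref{lem:compose}, and closed in its second argument. By \eqref{eq:F} and the choice of $T$,
\begin{equation}\label{eq:apriori}
 (x_0,0)\preceq(y,t)\quad\Longrightarrow\quad y\ll q_0 .
\end{equation}

Let $(x_0,0)\preceq(y_0,t_0)$ and $t^*\in[t_0,T]$. We claim that $(y_0,t_0)\preceq(y^*,t^*)$ for some $y^*$. Following Brezis and Browder \cite{BB}, choose recursively $(y_{j+1},t_{j+1})\succeq(y_j,t_j)$ with $t_{j+1}\le t^*$, such that $t_{j+1}-t_j$ is at least half of the supremum of its possible values. By \eqref{eq:apriori} and $(A_2)$ the sequence has a limit $(y^*,t_\infty)$. Moreover $y^*\in J(x_0,q_0)\subseteq U$, and $(y_j,t_j)\preceq(y^*,t_\infty)$ for all $j$. If $t_\infty<t^*$, the hypothesis provides $(y',t')\succeq(y^*,t_\infty)$ with $t_\infty<t'\le t^*$. Then $t_{j+1}-t_j\ge\frac12(t'-t_\infty)$ for all $j$, which is absurd. This proves the claim.

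For $n\ge T$ we apply the claim with $\eta=T/n$ at the successive times $iT/n$, starting from $x_0^n:=x_0$, and obtain points $x_1^n,\dots,x^n_n$. Put $u_n(t):=x^n_{\lfloor nt/T\rfloor}$ for $t\in[0,T]$, and $u_n(t):=x_0$ for $t<0$. As $f$ and $g$ are bounded on $U$, we have for $0\le s\le t\le T$,
\begin{equation}\label{eq:approx}
 \begin{gathered}
 (u_n(s),u_n(t))\text{ is a }(t-s,C/n)\text{-step},\\
 \tau(u_n(s),u_n(t))\ge\nu(t-s)-C/n .
 \end{gathered}
\end{equation}

\emph{Passage to the limit.} Let $\delta\in(0,T)$, $t\in[0,T-\delta]$, $n'\ge n$ and $N:=\lceil\sqrt n\,\rceil$. Lemma \ref{lem:compare}, applied to $u_n(it/N)$ and $u_{n'}(\delta+it/N)$ for $0\le i\le N$, yields
\[
 g\big(u_n(t),u_{n'}(t+\delta)\big)\ge e^{2\mu T}g\big(x_0,u_{n'}(\delta)\big)-C/\sqrt n .
\]
By \eqref{eq:approx} the right-hand side is positive once $n$ is at least some $n(\delta)$. Hence
\[
 u_n(t-\delta)\le u_{n'}(t)\qquad\text{for all } t\le T \text{ and } n'\ge n\ge n(\delta).
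\]
For $j\ge1$ put $\delta_j:=2^{-j}T$, choose increasing integers $n_j\ge n(\delta_j)$, and set $v_j(t):=u_{n_j}(t-2\delta_j)$. Then $v_j(t)\le v_{j+1}(t)\le q_0$, so $v_j(t)$ converges to a point $u(t)\in U$. The map $u$ is non-decreasing and $u(0)=x_0$. By \eqref{eq:approx} and the continuity of $\tau$ and $f$, the pair $(u(s),u(t))$ is a $(t-s,0)$-step whenever $0\le s\le t\le T$.

\emph{Continuity.} If $u(t)\ll z\in U$, then \eqref{eq:F} shows that $u(t)\le u(t')\ll z$ for $t'>t$ close to $t$. Thus $u$ is right-continuous. For $t>0$ let $y\le u(t)$ be the left limit at $t$. If $y\ll z\in U$, then \eqref{eq:F} for $(u(s),u(t))$ with $s\uparrow t$ gives $g(u(t),z)\ge g(y,z)>0$. Letting $z\to y$ we find $u(t)\le y$, so $u(t)=y$.

\emph{The variational inequality.} Fix $t<T$, and let $z\in X$ with $D:=|u(t)z|>0$. Let $z_\theta$ be the point with $|u(t)z_\theta|=\theta D$ on a geodesic joining $u(t)$ and $z$. For $t'$ near $t$ we have $|u(t')z|\ge|u(t')z_\theta|+|z_\theta z|$, with equality at $t'=t$. For small $\theta>0$ the point $z_\theta$ lies in $U$, so differentiating \eqref{eq:F} or \eqref{eq:P} at $h=0$ gives
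\[
 D_+|u(t)z|\ge D_+|u(t)z_\theta|\ge\frac{\mu\md(\theta D)+f(u(t))-f(z_\theta)}{\sn(\theta D)} .
\]
By convexity, $f(u(t))-f(z_\theta)\ge\theta\big(f(u(t))-f(z)\big)+\frac\lambda2\theta(1-\theta)D^2$. Letting $\theta\downarrow0$ we obtain \eqref{eq:EVI}.
\end{proof}

Under a curvature bound, the required steps are short pieces of geodesics that almost realise the slope. For lower bounds we work at an interior point of such a geodesic, a device familiar from Alexandrov geometry \cite{AKP,Sav}.

\begin{proposition}\label{prop:step}
Let $U$ be a diamond of timelike curvature $\ge k$ or $\le k$, on which $f$ is $c$-steep, $\tau\le1$ and $|k|\tau^2\le1$. Then the hypothesis of Proposition \ref{prop:generation} holds with $\nu=c$ and some $\mu\le0$.
\end{proposition}

\begin{proof}
Let $B\ge1$ bound the oscillation of $f$ on $U$. Constants $C$ depend only on $B,k,\lambda$. Fix $x\in U$ and $0<\kappa\le1/(32B)$, and put $S:=|\partial f|(x)\ge c$. There is a geodesic $\sigma$ in $U$ with $\sigma_0=x$ and
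\begin{equation}\label{eq:sigma}
 f(\sigma_s)-f(x)\le(1+\kappa^2)Ss
\end{equation}
for small $s>0$. In this proof the meaning of ``small'' may depend on $x,\kappa,\sigma$, but not on the point $z$ introduced next.

Let $y:=\sigma_s$, and let $z\in U$ satisfy $z\ll x$ or $y\ll z$. Put $D:=|yz|$ and $\psi(r):=\md|\sigma_rz|$, and set
\[
 (Q,\tilde s):=
 \begin{cases}
 \big(s^{-1}(\psi(s)-\psi(0)),\ s\big)&\text{if the curvature is}\le k,\\
 \big(D_+\psi(s),\ \sn s\big)&\text{if the curvature is}\ge k .
 \end{cases}
\]
Let $w_\theta$ be the point with $|yw_\theta|=\theta D$ on a geodesic joining $y$ and $z$, and let $\chi(\theta):=\sn(\theta D)/\sn D$. Since $|k|D^2\le1$, we have $\chi(\theta)\le2\theta$ and $1-2\theta\le\chi(1-\theta)\le1$.

\emph{A geometric inequality.} We claim that if $0<\theta<1$ and $x\ll w_\theta$, then
\begin{equation}\label{eq:geom}
 g(x,w_\theta)\ge(1-2\theta)\md s-\chi(\theta)\,\tilde s\,Q .
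\end{equation}
For an upper curvature bound this follows at once from the comparison inequality for $(x;y,w_\theta,z)$. For a lower bound let $y':=\sigma_{s+r}$, with $r>0$ so small that $y'$ is related to $w:=w_\theta$ and to $z$. The comparison inequalities for $(y';y,w,z)$ and $(w;y',y,x)$ give
\begin{align*}
 \md|y'w|&\le\md r+\chi(\theta)\big(\psi(s+r)-\psi(s)\big)+\md|yw|,\\
 \md|yw|&\le\md|y'w|+\frac{\sn r}{\sn(s+r)}\big(g(x,w)-\md(s+r)\big)+\md r .
\end{align*}
We add these, divide by $r$, and take the lower limit as $r\downarrow0$. The result is $0\le\chi(\theta)Q+(g(x,w)-\md s)/\sn s$, which implies \eqref{eq:geom}.

\emph{A lower bound for $Q$.} Next we claim that there is $\Lambda\ge1$, depending only on $B,k,\lambda$, such that for small $s$,
\begin{equation}\label{eq:Q}
 SQ\ge f(x)-f(z)-\Lambda\big(\psi(s)+\kappa\big).
\end{equation}
We may assume that $SQ\le B$. Put $\theta_*:=\kappa Ss$. For $\theta\le\theta_*$ and small $s$, the right-hand side of \eqref{eq:geom} is at least $\frac38s^2-4\kappa Bs^2\ge\frac14s^2$. Hence the set of $\theta\in[0,\theta_*]$ with $x\ll w_\theta$ is both open and closed. It contains $0$, so $x\ll w:=w_{\theta_*}$.

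Put $F:=f(z)-f(x)+\frac12|\lambda|D^2$, so that $|F|\le C$. Convexity, \eqref{eq:sigma} and $f(x)\le f(y)$ give
\[
 f(w)-f(x)\le Ss(1+\kappa^2+\kappa F).
\]
By steepness $\tau(x,w)=O(s)$, uniformly in $z$. Thus \eqref{eq:slope} implies that $\tau(x,w)\le s(1+\kappa^2+\kappa F)+O(s^2)$, and for small $s$ we get
\[
 g(x,w)\le\tfrac12s^2(1+2\kappa F+C\kappa^2).
\]
Combining this with \eqref{eq:geom}, we find $\chi(\theta_*)\tilde sQ\ge-\kappa s^2(F+C\kappa)$ for small $s$. The positive number $\omega:=\kappa Ss^2/(\chi(\theta_*)\tilde s)$ satisfies $|\omega-1|\le C(D^2+s^2)$. Therefore
\[
 SQ\ge-\omega(F+C\kappa)\ge f(x)-f(z)-C(D^2+\kappa).
\]
Since $D^2\le4\md D=4\psi(s)$, this proves \eqref{eq:Q}.

\emph{Conclusion.} Put $\mu:=-\Lambda$ and $t:=s/S$. In the case of a lower bound we integrate \eqref{eq:Q} over $(0,s)$. In the case of an upper bound we solve \eqref{eq:Q} for $\psi(s)$, which gives the same inequality up to an error $O(t^2)$, uniformly in $z$. In both cases, for small $t$,
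\begin{equation}\label{eq:integrated}
 \psi(St)\ge e^{\mu t}\psi(0)+E(t)\big(f(x)-f(z)\big)-2\Lambda\kappa t,
\end{equation}
provided that $z\ll x$ or $\sigma_{St}\ll z$.

Now fix a small $h>0$, and suppose that $x\ll z$ but $\sigma_{Sh}\not\ll z$. Then the right-hand side of \eqref{eq:integrated} is non-positive at the first $t\le h$ with $\tau(\sigma_{St},z)=0$. It is non-increasing in $t$, so it is non-positive at $t=h$ as well. Hence $(x,\sigma_{Sh})$ is an $(h,2\Lambda\kappa h)$-step. Since $\tau(x,\sigma_{Sh})\ge ch$ and $\kappa$ is arbitrarily small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Every point lies in a diamond as in Proposition \ref{prop:step}. By Proposition \ref{prop:generation} the function $f$ generates a flow, and Proposition \ref{prop:properties} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trotter}]
The function $f:=f^1+f^2$ is $(\lambda_1+\lambda_2)$-admissible, and Proposition \ref{prop:properties} applies to $\Phi^1$ and $\Phi^2$. Put $K_h:=\Phi^2_h\Phi^1_h$, $\lambda_0:=\min\{\lambda_1,\lambda_2,0\}$, $\mu:=2\lambda_0$ and $k:=0$.

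Let $U$ be a diamond, let $h\le1$, and suppose that $y$ and $K_hy$ lie in $U$. For $z\gg y$ in $U$, Lemma \ref{lem:exact}(1) and \eqref{eq:second} give
\begin{align*}
 g(K_hy,z)\ge{}& e^{\mu h}g(y,z)\\
 &+\Big(e^{\lambda_0h}\big(f^1(y)-f^1(z)\big)+f^2(y)-f^2(z)\Big)\int_0^he^{\lambda_0r}\,dr,
\end{align*}
and the analogous inequality holds for $z\ll y$. Since $f^1$ and $f^2$ are bounded on $U$, we conclude that
\begin{equation}\label{eq:Kstep}
 (y,K_hy)\text{ is an }(h,C_Uh^2)\text{-step for }(U,f,0,\mu).
\end{equation}
For $y\in U$ and small $h$, the point $K_hy$ is defined and lies in $U$, by (iii). If $U$ is small, then also $\tau(y,K_hy)\ge\tau(y,\Phi^1_hy)\ge\nu h$ for some $\nu=\nu(U)>0$, by Lemma \ref{lem:exact}(2). By Propositions \ref{prop:generation} and \ref{prop:properties}, $f$ generates a flow $\Phi$ satisfying (i)--(iv).

Write $u(t):=\Phi_tx$ and $x_n:=K_h^nx$. Choose $T<T'<T''<T_x$ and $p\ll x$, and let $U:=I(p,u(T''))$. For $y\in J(x,u(T'))$ we have $g(y,u(T''))\ge g(u(T'),u(T''))>0$. By Lemma \ref{lem:exact}(1), if $h$ is below a threshold independent of $y$, the two curves that define $K_hy$ stay in the chronological past of $u(T'')$ as long as they exist. By (i), the point $K_hy$ is therefore defined and lies in $U$.

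Let $V$ be a diamond around $x$ in which Lemma \ref{lem:exact}(2) applies to both $f^1$ and $f$, with $c/2=\nu$. Let $\delta:=A\sqrt h$, where $A$ is fixed below and $h$ is so small that $T+\delta\le T'$ and $u(2\delta+h)\in V$. Suppose that $x_0,\dots,x_n$ are defined and lie in $U$, and that $nh\le T$. By \eqref{eq:Kstep} and Lemma \ref{lem:compare}, applied to $x_i$ and $u(ih+\delta)$,
\[
 g\big(x_n,u(nh+\delta)\big)\ge\tfrac12e^{2\mu T}\nu^2A^2h-Ch,
\]
where $C$ does not depend on $A$. We fix $A$ so that the right-hand side is positive. Then $x_n\ll u(nh+\delta)\le u(T')$, so $x_{n+1}$ is defined and lies in $U$. The upper bound follows by induction.

For the lower bound put $j:=\lceil\delta/h\rceil$, so that $jh\le(A+1)\sqrt h$. If $n<j$, it suffices to note that $x\le x_n$. If $n\ge j$, the upper bound shows that $x_0,\dots,x_j\in V$, whence $\tau(x,x_j)\ge\nu jh\ge\nu\delta$. The same application of Lemma \ref{lem:compare}, now to $u(ih)$ and $x_{i+j}$, gives $u((n-j)h)\ll x_n$. Finally, convergence follows from the two bounds, because $u$ is continuous and the diamonds form a basis.
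\end{proof}

\section{Almost splitting}\label{sec:split}

In this section we prove Theorem \ref{thm:split}. As in \cite{GGM}, the vertical lines of the product are gradient lines of the time separation from the ends of $\Up$. We use only those that are geodesics, which is why $(A_2)$ is not needed. In the exact splitting theorem of \cite{BORS} the same role is played by asymptotes. The optimal rate comes from measuring all errors as shifts in the causal order.

\subsection*{Rays}

By scaling we may assume that $R=1$. Put $\eps:=\max\{1/L,\sqrt\delta\}$, and shorten $\Up$ so that $L=1/\eps$. The distance in question is at most $2$, so we may assume that $\eps$ is smaller than any given universal constant. From now on $C$ denotes universal constants, which may increase from one occurrence to the next. With $k=-\delta$ we have $r\le\sn r\le2r$ for $0\le r\le2L$, and for bounded $r$,
\begin{equation}\label{eq:sn}
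 \sn r=r\big(1+O(\eps^2)\big),\qquad\sn(L+r)=\big(1+O(\eps)\big)\sn L .
\end{equation}

Put $J:=J(\Up_{-1},\Up_1)$, $p^\pm:=\Up_{\pm L}$ and
\[
 b^-:=\tau(p^-,\cdot)-L,\qquad b^+:=L-\tau(\cdot,p^+),\qquad e:=b^+-b^- .
\]
On $I(p^-,p^+)$ we have $e\ge0$, and $b^\pm(z)-b^\pm(x)\ge\tau(x,z)$ for $x\le z$. In particular $|b^\pm|\le1$ on $J$. For related points in $I(p^-,p^+)$ we define
\[
 \rho(x,z):=\Big(\big(b^-(z)-b^-(x)\big)^2-|xz|^2\Big)^{1/2}.
\]

A \emph{lower ray} is a geodesic $\alpha$ starting at $p^-$, parametrised so that $b^-(\alpha_t)=t$. An \emph{upper ray} is a geodesic $\beta$ ending at $p^+$, parametrised so that $b^+(\beta_t)=t$. The excess $e$ is non-decreasing along lower rays and non-increasing along upper rays.

For $x,z\gg p^-$ put $W(x,z):=\md|b^-(z)-b^-(x)|-\md|xz|$. If $\alpha$ is a lower ray, $-L<s\le t$, and $z\gg p^-$ is related to $\alpha_s$ and $\alpha_t$, then
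\begin{equation}\label{eq:mono}
 \frac{W(\alpha_t,z)}{\sn(L+t)}\le\frac{W(\alpha_s,z)}{\sn(L+s)} .
\end{equation}
To see this, note that \eqref{eq:stewart} is an identity for points of the real line, and subtract the comparison inequality for $(z;p^-,\alpha_s,\alpha_t)$ from the identity for $(b^-(z);-L,s,t)$. Inequality \eqref{eq:mono} is the monotonicity of comparison angles at $p^-$; cf.\ \cite{BKR}.

We apply \eqref{eq:mono} with $\alpha=\Up$, $s=2$, $t=L$ and $z\in J$. Since $W(p^+,z)\ge e(z)\sn(L-1)$ and $W(\Up_2,z)\le\md3$, we obtain $e\le C_0\eps$ on $J$ for a universal $C_0$. Thus $J$ is contained in
\[
 \Omega:=\big\{x\in I(p^-,p^+):\ |b^\pm(x)|\le20,\ e(x)\le C_0\eps\big\}.
\]

\begin{lemma}\label{lem:rays}
Let $\alpha,\alpha'$ be lower rays and $\beta,\beta'$ upper rays. The following assertions hold whenever the points named in them lie in $\Omega$.
\begin{enumerate}
\item If $s\le t$ and $z$ is related to $\alpha_s$ and $\alpha_t$, then $\rho(\alpha_t,z)\le\rho(\alpha_s,z)+C\eps$.
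\item If $\alpha_s\ll z$ and $t\le b^-(z)-\rho(\alpha_s,z)-C\eps$, then $\alpha_t\ll z$.
\item If $\alpha_s\ll\alpha'_t$, $t'\ge t$ and $t'-s'\ge t-s+C\eps$, then $\alpha_{s'}\ll\alpha'_{t'}$.
\item If $\beta$ starts at $\alpha_s$, then $\alpha_t\ll\beta_{t+C\eps}$ for $t\ge s$.
\item If $\beta_s\ll\beta'_t$, $s'\le s$ and $t'-s'\ge t-s+C\eps$, then $\beta_{s'}\ll\beta'_{t'}$.
\item If $\alpha$ ends at $\beta_s$, then $\alpha_{t-C\eps}\ll\beta_t$ for $t\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:sn}, $W=\frac12\rho^2(1+O(\eps^2))$ for related points of $\Omega$. Hence \eqref{eq:mono} gives $\rho(\alpha_t,z)\le(1+C\eps)\rho(\alpha_s,z)$, and $\rho\le40$.

(2) Otherwise there is a first $t_0\in(s,t]$ with $\tau(\alpha_{t_0},z)=0$. Then $\rho(\alpha_r,z)\to b^-(z)-t_0$ as $r\uparrow t_0$, which contradicts (1).

(3) By (1) we have $\rho(\alpha_s,\alpha'_{t'})\le\rho(\alpha_s,\alpha'_t)+C\eps\le t-s+C\eps$. Now apply (2) with $z=\alpha'_{t'}$.

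(4) Let $x:=\alpha_s$, and let $z\in\Omega$ be a later point of $\beta$. The time reverse of \eqref{eq:mono}, for the ray $\beta$ and the point $p^-$, states that the quotient
\[
 \frac{\md(L+b^+)-\md(L+b^-)}{\sn(L-b^+)}
\]
is at most as large at $x$ as at $z$. On $\Omega$ this quotient equals $(1+O(\eps))e$, by \eqref{eq:sn}. Hence $e(x)-e(z)\le C\eps^2$. Since
\[
 b^-(z)-b^-(x)=\tau(x,z)+e(x)-e(z),
\]
we get $\rho(x,z)\le C\eps$. Moreover $b^-(z)\ge b^+(z)-C_0\eps$, so the assertion follows from (2).

Assertions (5) and (6) are the time reverses of (3) and (4).
\end{proof}

\subsection*{Vertical lines}

Let $o:=\Up_0$.

\begin{lemma}\label{lem:vertical}
There are lower rays $\alpha^x$, $x\in J$, such that $\alpha^o$ is part of $\Up$, $\alpha^x_t\in\Omega$ for $|t|\le11$, and the following holds.
\begin{enumerate}
\item For $x\in J$ we have $\alpha^x_{b^-(x)-C\eps}\ll x\ll\alpha^x_{b^-(x)+C\eps}$.
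\item Let $x,y\in J$ and $s,t,s',t'\in[-10,10]$. If $\alpha^x_s\ll\alpha^y_t$ and $t'-s'\ge t-s+C\eps$, then $\alpha^x_{s'}\ll\alpha^y_{t'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a lower ray $\gamma$ ending at $x$, an upper ray $\beta=\beta^x$ starting at $\gamma_{-12}$, and a lower ray $\alpha=\alpha^x$ ending at $\beta_{12}$. For $x=o$ take parts of $\Up$. Given $|t|\le11$, let $\beta'$ be an upper ray starting at $\alpha_t$. On all these rays the excess is at most $e(x)$, so their points with parameter in $[-13,13]$ lie in $\Omega$.

Lemma \ref{lem:rays}(4), applied to $\alpha$ and $\beta'$, gives $\beta_{12}\ll\beta'_{12+C\eps}$. Going back to the initial point of $\beta'$ by Lemma \ref{lem:rays}(5), we obtain the first relation in
\begin{equation}\label{eq:close}
 \beta_{t-C\eps}\ll\alpha_t\ll\beta_{t+C\eps},\qquad|t|\le11 .
\end{equation}
The second relation is Lemma \ref{lem:rays}(6).

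(1) Lemma \ref{lem:rays}(4), applied to $\gamma$ and $\beta$, gives $x\ll\beta_{b^-(x)+C\eps}$. With \eqref{eq:close} this is the second relation. Lemma \ref{lem:rays}(6), at the initial point of $\beta$, gives $\alpha_{-12-C\eps}\ll\gamma_{-12}$. The first relation now follows from Lemma \ref{lem:rays}(3).

(2) If $t'\ge t$, this is Lemma \ref{lem:rays}(3). Let $t'<t$, and let $K$ be the constant in \eqref{eq:close}. Then $\beta^x_{s-K\eps}\ll\beta^y_{t+K\eps}$. If the constant in the hypothesis is large enough, then $s'+K\eps\le s-K\eps$, and Lemma \ref{lem:rays}(5) gives $\beta^x_{s'+K\eps}\ll\beta^y_{t'-K\eps}$. We conclude by \eqref{eq:close}.
\end{proof}

For $x,y\in J$ we define the \emph{delay}
\[
 r(x,y):=\inf\big\{t-s:\ s,t\in[-10,10],\ \alpha^x_s\ll\alpha^y_t\big\}\ge0 .
\]
Clearly $r(x,x)=0$. Since $\Up_{-1}\le x\le\Up_1$, Lemma \ref{lem:vertical}(1) gives
\begin{equation}\label{eq:ro}
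 r(o,x)\le1+b^-(x)+C\eps,\qquad r(x,o)\le1-b^-(x)+C\eps .
\end{equation}
By Lemma \ref{lem:vertical}(2), for $s,t\in[-10,10]$,
\begin{equation}\label{eq:delay}
 t-s\ge r(x,y)+C\eps\quad\Longrightarrow\quad\alpha^x_s\ll\alpha^y_t .
\end{equation}
In particular $\alpha^x_{-4}\ll o\ll\alpha^y_4$, so that $r\le8$. Let $P(t,d):=((t^+)^2-d^2)^+$. This function gives the squared time separation of a product, and it is Lipschitz on bounded sets.

\begin{lemma}[Approximate product structure]\label{lem:pythagoras}
For $x,y,z\in J$ and $s,t\in[-10,10]$ we have
\begin{gather}
 r(x,z)\le r(x,y)+r(y,z)+C\eps,\qquad r(y,x)\le r(x,y)+C\eps,\label{eq:metric}\\
 \big|\tau^2(\alpha^x_s,\alpha^y_t)-P\big(t-s,r(x,y)\big)\big|\le C\eps .\label{eq:pyth}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:delay} we have $\alpha^x_{-r(x,y)-C\eps}\ll\alpha^y_0\ll\alpha^z_{r(y,z)+C\eps}$, which gives the first inequality. Next we show that
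\begin{equation}\label{eq:rho-r}
 \big|\rho(\alpha^x_s,\alpha^y_t)-r(x,y)\big|\le C\eps\qquad\text{if }\alpha^x_s\ll\alpha^y_t .
\end{equation}
Write $\rho$ and $r$ for these two numbers. Put $t_0:=\min\{t,s+r+C\eps\}$. Then $\alpha^x_s\ll\alpha^y_{t_0}$ by \eqref{eq:delay}, and Lemma \ref{lem:rays}(1) gives
\[
 \rho\le\rho(\alpha^x_s,\alpha^y_{t_0})+C\eps\le t_0-s+C\eps\le r+C\eps .
\]
Put $s_0:=\max\{s,t-\rho-C\eps\}$. Then $\alpha^x_{s_0}\ll\alpha^y_t$ by Lemma \ref{lem:rays}(2), so $r\le t-s_0\le\rho+C\eps$. This proves \eqref{eq:rho-r}.

If $\alpha^x_s\ll\alpha^y_t$, then \eqref{eq:pyth} follows from \eqref{eq:rho-r} and the definition of $\rho$. Otherwise it follows from \eqref{eq:delay}.

Finally, $\alpha^x_{-9}\ll\alpha^y_0\ll\alpha^x_9$ by \eqref{eq:delay}. Lemma \ref{lem:rays}(1) gives $\rho(\alpha^x_9,\alpha^y_0)\le\rho(\alpha^x_{-9},\alpha^y_0)+C\eps$. By \eqref{eq:rho-r} this is the second inequality in \eqref{eq:metric}.
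\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:split}]
Let $Y:=J$. By \eqref{eq:metric}, the formula
\[
 d_0(x,y):=\max\{r(x,y),r(y,x)\}+C\eps,\qquad x\ne y,
\]
defines a metric on $Y$. By \eqref{eq:ro} and \eqref{eq:metric} there is a universal $C_1$ with $d_0(o,x)+|b^-(x)|\le1+C_1\eps$. Put
\[
 d:=\frac{d_0}{1+C_1\eps},\qquad t_x:=\frac{b^-(x)}{1+C_1\eps}.
\]
Then $|d-r|\le C\eps$, and $(t_x,x)$ belongs to the product diamond
\[
 J':=\{(t,y)\in\R\times Y:\ |t|+d(o,y)\le1\}.
\]
For $x\in J$ and $(t,y)\in J'$ write $x\sim(t,y)$ if
\[
 \alpha^y_{t-A\eps}\le x\le\alpha^y_{t+A\eps},
\]
where $A$ is a large universal constant.

This relation is a correspondence. Indeed, $x\sim(t_x,x)$ by Lemma \ref{lem:vertical}(1). Conversely, let $(t,y)\in J'$. By \eqref{eq:delay} there is a universal $C_2$ such that $\alpha^y_{t'}\in J$ whenever $|t'|\le1-d(o,y)-C_2\eps$. If such $t'$ exist, one of them satisfies $|t-t'|\le C_2\eps$, and then $\alpha^y_{t'}\sim(t,y)$. If not, then $|t|,|t_y|\le C_2\eps$, and $y\sim(t,y)$.

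If $x\sim(t,y)$ and $x'\sim(t',y')$, then
\[
 \tau\big(\alpha^y_{t+A\eps},\alpha^{y'}_{t'-A\eps}\big)\le\tau(x,x')
 \le\tau\big(\alpha^y_{t-A\eps},\alpha^{y'}_{t'+A\eps}\big).
\]
By \eqref{eq:pyth} we obtain $|\tau^2(x,x')-P(t'-t,d(y,y'))|\le C\eps$. Hence the distortion is at most $C\sqrt\eps$.
\end{proof}

\subsection*{Optimality}

Every product diamond $J'$ admits the time reflection $(t,y)\mapsto(-t,y)$. Along a slightly tilted geodesic in a cylinder this symmetry is obstructed, because light needs different times to go round in the two directions.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:split}]
Again let $R=1$. Define $a,b>0$ by $a^2-b^2=1$ and $b/a=1/(2L)$. Let $X$ be the product over the circle $\R/2a\mathbb Z$, and let $\Up_r:=(ra,rb)$ for $|r|\le L$. This is a geodesic, since its total spatial displacement $2Lb=a$ is half of the circumference. Below, $o(1)$ denotes quantities that tend to $0$ as $L\to\infty$, uniformly in $(Y,d,o)$.

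The straight segment from $(-a,-b)$ to $(a,b-2a)$ in the universal cover projects to a timelike curve from $\Up_{-1}$ to $\Up_1$. Its squared length is $8ab-4b^2\ge4ab\ge2/L$. The points $x_1,x_2\in J$ that divide it into three equal parts satisfy
\[
 x_1=(-\tfrac13,\tfrac43)+o(1),\qquad x_2=(\tfrac13,\tfrac23)+o(1),\qquad
 \tau(x_1,x_2)\ge\tfrac{\sqrt2}3L^{-1/2}.
\]

Suppose that $\sim$ is a correspondence between $J$ and a product diamond $J'$, with distortion $\zeta\le\frac15L^{-1/2}$. Points of $J$ corresponding to the two tips $(\mp1,o)$ have time separation at least $2-\zeta$, so they lie within $o(1)$ of $\Up_{\mp1}$. For $(t,y)\in J'$ we have
\[
 \tau^2\big((-1,o),(t,y)\big)-\tau^2\big((t,y),(1,o)\big)=4t,
\]
and the same identity holds in $J$, with the tips $\Up_{\mp1}$, up to $o(1)$. Hence corresponding points have the same time coordinate up to $o(1)$.

For $i=1,2$ choose $(t_i,y_i)\in J'$ and $x_i'\in J$ with $x_i\sim(t_i,y_i)$ and $x_i'\sim(-t_i,y_i)$. Then $|x_ix_i'|=\frac23+o(1)$, and the time coordinates of $x_i$ and $x_i'$ also differ by $\frac23+o(1)$. Their spatial coordinates therefore agree up to $o(1)$, that is,
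\[
 x_2'=(-\tfrac13,\tfrac23)+o(1),\qquad x_1'=(\tfrac13,\tfrac43)+o(1).
\]
By the reflection symmetry of $J'$ we have $\tau(x_2',x_1')\ge\tau(x_1,x_2)-2\zeta>0$. Thus
\[
 \Up_{-1}\le x_2'\le x_1'\le\Up_1 .
\]
For large $L$, the three spatial distances along this chain are realised by positively oriented arcs of length $\frac23+o(1)$, and they add up to $2a+2b$. Causality requires their sum to be at most the elapsed time $2a$, a contradiction.
\end{proof}

\end{document}
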